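\documentclass{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[colorlinks = true]{hyperref}

\newcommand{\bk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}

\newcommand{\scD}{\mathscr{D}}
\newcommand{\scE}{\mathscr{E}}
\newcommand{\scF}{\mathscr{F}}
\newcommand{\scG}{\mathscr{G}}
\newcommand{\scK}{\mathscr{K}}
\newcommand{\scL}{\mathscr{L}}
\newcommand{\scM}{\mathscr{M}}
\newcommand{\scP}{\mathscr{P}}
\newcommand{\scQ}{\mathscr{Q}}
\newcommand{\scS}{\mathscr{S}}

\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\sfN}{\mathsf{N}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\sfr}{\mathsf{r}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\sfw}{\mathsf{w}}

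\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fc}{\mathfrak{c}}

\newcommand{\Perv}{\mathsf{Perv}}
\newcommand{\pH}{{}^p\!\mathscr{H}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\Dbc}{D^{\mathrm{b}}_{\mathrm{c}}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\gr}{\mathrm{gr}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\len}{length}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Higher nearby cycles of arbitrary perverse sheaves}
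\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the unipotent nearby cycles of an arbitrary \'etale perverse sheaf along several functions. They exist on each chamber of a finite polyhedral decomposition, where they have a presentation of Kirwan--Tolman--Weitsman type and, for pure sheaves, satisfy the hard Lefschetz theorem. We also give necessary and sufficient conditions for the partially defined functors of Achar--Riche to be defined, and we show that their existence along all coordinate subspaces can be tested on pairs of functions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

Many constructions in the geometric Langlands program rest on the fact that certain nearby cycles functors commute with each other. Examples are the braiding of central sheaves~\cite{gaitsgory} and the fusion construction of local L-factors~\cite{bbfk}. To prove such statements, Achar and Riche~\cite{ar} attach \emph{higher nearby cycles} $\Upsilon(\scF)$ to a morphism $f=(f_1,\ldots,f_d) : X \to \bA^d$ and a perverse sheaf $\scF$ on $X_\eta = f^{-1}(\Gm^d)$. When $d>1$ this object is defined only for some $\scF$. They prove that it exists, and agrees with iterated nearby cycles, in situations that can be reduced to a product. They point out that no general criterion is available~\cite[\S 3.1]{ar}, and that the sufficient condition of ``iterated cleanness'' used for $d=2$ has no evident analogue for larger $d$~\cite[\S 1.6]{ar}.

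In this paper we settle these two questions, and we determine what happens for \emph{every} perverse sheaf, including those whose nearby cycles do not commute. The base field has any characteristic, wild ramification is allowed, and the coefficients can be $\ell$-adic or modular.

\subsection{A criterion}

Let $j : X_\eta \to X$ and $i : f^{-1}(0) \to X$ be the embeddings. We twist $\scF$ by the universal pro-unipotent local system on $\Gm^d$, whose stalk is the ring $R=\bk[\![t_1-1,\ldots,t_d-1]\!]$. Applying $i^*j_*$ then gives a pro-perverse sheaf, the \emph{Alexander module}, which depends exactly on $\scF$. The construction of~\cite{ar} computes its local cohomology over $R$. We deduce in Theorem~\ref{thm:criterion} that $\Upsilon(\scF)$ is well defined if and only if a canonical morphism
\[
i^*j_*\scF[-d] \to i^!j_!\scF
\]
is an isomorphism, and that this is equivalent to a $d$-dimensional cleanness condition. Such sheaves form a Serre subcategory, which is stable under duality and under the perverse cohomology of proper direct images. For them, the comparison with iterated nearby cycles is automatically an isomorphism.

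\subsection{Slopes and chambers}

Our main result concerns a general $\scF$. Let $\sfC$ be the cokernel of $j_! \to j_*$ on the universal twist of $\scF$. It is killed by a product of elements $t^\lambda-1$, where $\lambda$ runs over a finite set $\Lambda \subset \Z_{\geq 0}^d$ of \emph{slopes}. For $S \subset \Lambda$, let $\sfC_S \subset \sfC$ be the part killed by a power of $\prod_{\lambda \in S}(t^\lambda-1)$. The cones spanned by fewer than $d$ slopes cut $\R_{>0}^d$ into finitely many \emph{chambers}.

A unimodular cone $\sigma \subset \R^d_{\geq 0}$ defines a chart in a toric modification of $\bA^d$, and base change to this chart affects neither $X_\eta$ nor $f^{-1}(0)$. Theorem~\ref{thm:main} says that if the interior of $\sigma$ lies in a chamber $\fc$, then the higher nearby cycles of $\scF$ in this chart are well defined, and are given by
\begin{equation}
\label{eqn:intro}
\Upsilon_\fc(\scF) = \sfC \Big/ \sum_{\fc \not\subset \cone(S)} \sfC_S.
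\end{equation}
Each of the $d!$ iterated nearby cycles of $\scF$ is of this form. So all of them, and their failure to commute, can be read off from the single object $\sfC$.

Formula~\eqref{eqn:intro} has the shape of Kirwan's surjectivity theorem~\cite{kirwan} for quotients by a torus, together with the description of the kernel due to Tolman--Weitsman~\cite{tw}. For a monomial map it gives back the cohomology rings of toric varieties (Example~\ref{ex:toric}).

\subsection{Consequences}

The higher nearby cycles of $\scF$ exist along all coordinate subspaces if and only if all slopes are coordinate vectors. Theorem~\ref{thm:pairs} shows that this is a condition on pairs of functions, and even a numerical one. It holds if and only if $\Phi_{f_q}\Psi_{f_p}(j_!\scF)$ and $\Psi_{f_p}\Phi_{f_q}(j_!\scF)$ have the same length for all $p \neq q$, where $\Psi$ and $\Phi$ denote unipotent nearby and vanishing cycles. Every perverse sheaf satisfies this condition after a toric modification of the base (Theorem~\ref{thm:toric}). Finally, if $\scF$ is pure, then for each integral $v \in \fc$ the monodromy filtration of $\log t^v$ on $\Upsilon_\fc(\scF)$ is the weight filtration (Theorem~\ref{thm:lefschetz}). This extends Gabber's theorem to several variables.

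\subsection{Further comments}

Over $\mathbb{C}$, Alexander modules of constructible complexes are due to Sabbah~\cite{sabbah2}, as is the use of slopes, fans and toric modifications in the study of several functions~\cite{sabbah1}. Exactness statements corresponding to our Proposition~\ref{prop:exact} are known in that setting~\cite{lmw,wu}. Morphisms ``without slope'' are characterized geometrically in~\cite{bmm}, and microlocal conditions that suffice for nearby cycles to commute are given in~\cite{maisonobe,kochersperger,nadler}. These conditions rely on characteristic varieties in characteristic $0$. The walls in the recent work~\cite{dy} on $V$-filtrations are affine hyperplanes in the space dual to ours. To our knowledge, formula~\eqref{eqn:intro} and the criteria above are new even over $\mathbb{C}$.

For \'etale sheaves, the universal twist and the idea of bounding the support of the cone of $j_! \to j_*$ by local monodromy come from Gabber--Loeser~\cite{gl}. Salmon~\cite{salmon} gives a sufficient condition for the existence of $\Upsilon(\scF)$ in terms of nearby cycles over general bases. Theorem~\ref{thm:toric} is a toric counterpart of Orgogozo's theorem~\cite{orgogozo}, in which the modification is not controlled. For local systems on the complement of a normal crossings divisor, Theorem~\ref{thm:lefschetz} goes back to Deligne~\cite[\S 1.9]{deligne} and, in Hodge theory, to Cattani--Kaplan~\cite{ck}.

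The functors of~\cite{ar} also include restrictions to diagonals. We do not study these, and our comparison theorem does not extend to them (Remark~\ref{rmk:diagonal}).

\section{Preliminaries}

\subsection{Notation}

Let $\F$ be an algebraically closed field, $\ell$ a prime invertible in $\F$, and $\bk$ an algebraic extension of $\Q_\ell$ or $\F_\ell$. Schemes are separated and of finite type over $\F$. We fix a generator of $\Z_\ell(1)$, and ignore Tate twists until~\S\ref{ss:weights}. All functors are derived. We view $\Dbc(X,\bk)$ as a stable $\infty$-category, so that commutative cubes have total fibers and cofibers. If the vertices of a cube are perverse, the perverse cohomology of its total cofiber is the cohomology of the associated total complex, because the relevant spectral sequence has only one row.

Fix $d \geq 1$, $P=\{1,\ldots,d\}$ and $f : X \to \bA^d$. For $I \subset P$ we have the embeddings
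\[
i_I : X_I = \{f_p=0 \text{ for } p \in I\} \to X, \qquad u_I : U_I = \{f_p \neq 0 \text{ for } p \in I\} \to X.
\]
Thus $X_\eta=U_P$, $j=u_P$ and $i=i_P$. We set
\[
\sfe_I = u_{I!}u_I^*, \qquad \sfs_I = u_{I*}u_I^*, \qquad \sfr_I = i_{I*}i_I^*,
\]
and write $p$ for $\{p\}$ in subscripts. The functors $\sfe_I$ and $\sfs_I$ are t-exact, and direct image under any affine morphism is right t-exact~\cite[\S 4.1]{bbd}. The functor $\sfr_p$ is the cone of $\sfe_p \to \mathrm{id}$.

\subsection{Unipotent local systems}
\label{ss:locsys}

Let $R=\bk[\![T_1,\ldots,T_d]\!]$, with maximal ideal $\fm$. Put $t_p=1-T_p$, and $t^v=\prod_p t_p^{v_p}$ for $v \in \Z^d$. An $R$-module $M$ of finite length defines a local system $\scL_M$ on $\Gm^d$, on which the $p$th generator of $\Z_\ell(1)^d$ acts by $t_p$. For $\scK \in \Dbc(X_\eta,\bk)$ we set
\[
\scK_M = \scK \otimes f^*\scL_M.
\]
This is an iterated extension of copies of $\scK$, and $R$ acts on it. We denote the functor $M \mapsto \scK_M$ by $\scK_\bullet$.

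For $\ba \in \Z_{\geq 1}^d$ let $R_\ba=R/(T_1^{a_1},\ldots,T_d^{a_d})$. These modules form an inverse system under the quotient maps. They form a direct system under the injections $R_\ba \to R_\bb$ given by multiplication by $\prod_p T_p^{b_p-a_p}$, and the corresponding local systems are the Jordan blocks of~\cite{ar}. Duality exchanges the two systems, replacing each $t_p$ by its inverse.

For a primitive vector $\lambda \in \Z_{\geq 0}^d$ we set $x_\lambda=t^\lambda-1$. This element belongs to a regular system of parameters, so it is prime. For $n \geq 1$, the element $t^{n\lambda}-1$ is a unit times a power of $x_\lambda$. Any $m \in \Z^d$ gives a homomorphism
\begin{equation}
\label{eqn:line}
R \to \bk[\![1-s]\!], \qquad t^v \mapsto s^{\langle m,v\rangle},
\end{equation}
which kills $x_\lambda$ exactly when $\langle m,\lambda \rangle=0$. Hence the ideals $(x_\lambda)$ are pairwise distinct.

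\subsection{From pro-perverse sheaves to modules}
\label{ss:linear}

In $\Perv(X,\bk)$ objects have finite length and morphism spaces have finite dimension. By~\cite{takeuchi}, such a category is equivalent to that of finite-dimensional comodules over a coalgebra. We can therefore fix a $\bk$-algebra $B$ and an exact, fully faithful, $\bk$-linear functor $\omega$ from $\Perv(X,\bk)$ to finite-dimensional $B$-modules.

Given a $\bk$-linear functor $F$ from $R$-modules of finite length to $\Dbc(X,\bk)$, consider the $B \otimes_\bk R$-modules
\[
\hH^n(F) = \varprojlim_\ba \omega \bigl( \pH^n F(R_\ba) \bigr).
\]
Inverse limits of finite-dimensional spaces are exact, so functorial distinguished triangles give long exact sequences. Moreover $\hH^n(F)=0$ if and only if the system $\pH^nF(R_\ba)$ is pro-zero, meaning that each term receives the zero map from some later term.

\begin{lem}
\label{lem:watts}
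Let $E$ be a right exact $\bk$-linear functor from $R$-modules of finite length to $\Perv(X,\bk)$, and put $\widehat{E}=\hH^0(E)$. Then $\widehat{E}$ is finitely generated over $R$, and $\omega E(M) \cong \widehat{E} \otimes_R M$ naturally in $M$. If $E$ is exact, then $\widehat{E}$ is free over $R$.
\end{lem}

\begin{proof}
Let $E_n=\omega E(R/\fm^n)$. By right exactness, $\omega E(M)=E_n \otimes_R M$ if $\fm^nM=0$. In particular $E_n=E_{n+1}/\fm^n E_{n+1}$. As $E_1$ has finite dimension, the limit $\widehat{E}$ is finitely generated and has reductions $E_n$. If $E$ is exact, each $E_n$ is flat over $R/\fm^n$, hence free.
\end{proof}

The annihilator of $\widehat{E}$ in $R$ does not depend on $\omega$. Neither does its set of zero divisors, since $\theta$ is injective on $\widehat{E}$ exactly when its kernels on the $E(R_\ba)$ form a pro-zero system.

We write $\Psi_g$ and $\Phi_g$ for the t-exact functors of unipotent nearby and vanishing cycles along a function $g$, and $\Psi_p$, $\Phi_p$ when $g=f_p$. We will use Be{\u\i}linson's construction~\cite{beilinson,morel} in the following form.

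\begin{lem}
\label{lem:beilinson}
Let $d=1$ and $\scF \in \Perv(X_\eta,\bk)$. The kernels of the maps $j_!\scF_{R_a} \to j_*\scF_{R_a}$ embed in $\Psi_f\scF$ and form a pro-zero system. Their cokernels stabilize to $\Psi_f\scF$. In particular, $\hH^0(j_!\scF_\bullet) \to \hH^0(j_*\scF_\bullet)$ is an injective map between free $R$-modules of the same rank.\qed
\end{lem}

\subsection{Local monodromy}
\label{ss:monodromy}

Let $\gamma : X_\eta \to \overline{X}$ be an immersion. Call a complex on $X_\eta$ \emph{elementary} if it has the form $g_*\scM$, where:
\begin{itemize}
\item $\jmath : W \to Y$ is the complement of a strict normal crossings divisor in a smooth scheme;
\item $g : W \to X_\eta$ is such that $\gamma g$ extends to a proper map $\bar g : Y \to \overline{X}$;
\item $\scM$ is a local system on $W$ whose monodromy group is pro-$\ell$.
\end{itemize}
For a component $E$ of $Y \smallsetminus W$ we put $b_E=(\mathrm{ord}_E (f_p \circ g))_{p} \in \Z^d$.

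\begin{lem}
\label{lem:devissage}
The elementary complexes generate $\Dbc(X_\eta,\bk)$ under shifts, cones and direct summands.
\end{lem}

\begin{proof}
We use induction on the dimension of the support. Let $\scM$ be a local system on a smooth irreducible locally closed subscheme $V \subset X_\eta$. It suffices to find an elementary complex, supported on the closure of $V$, which contains $\scM$ as a direct summand over a dense open subset of $V$.

The monodromy group of $\scM$ has an open pro-$\ell$ subgroup of index prime to $\ell$. Let $V' \to V$ be the corresponding cover, and let $Y_0$ be the normalization in $V'$ of the closure of $V$ in $\overline{X}$. By Gabber's refinement of de Jong's theorem~\cite[Theorem~2.1]{it}, there is an alteration $Y \to Y_0$ of degree prime to $\ell$ such that $Y$ is smooth and the preimage $W$ of $V'$ is the complement of a strict normal crossings divisor. Over a dense open subset of $V$, the map $g : W \to V$ is finite and flat of degree prime to $\ell$. There the trace splits $\scM \to g_*g^*\scM$.
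\end{proof}

More generally, let $\jmath : W \to Y$ be a toroidal embedding, with $g : W \to X_\eta$ and $\scM$ as above. A geometric point $y$ of $Y$ has a cone in a lattice $N_y$, and the units $f_p \circ g$ define a linear map $b : N_y \to \Z^d$. In the normal crossings case, $N_y$ has a basis indexed by the components $E$ through $y$, and $b$ sends it to the vectors $b_E$.

\begin{lem}
\label{lem:stalk}
For any $\nu \in N_y$ and any $M$, the element $(t^{b(\nu)}-1)^{\mathrm{rk}\, \scM}$ kills the cohomology of the stalk at $y$ of $\jmath_*(\scM \otimes g^*f^*\scL_M)$.
\end{lem}

\begin{proof}
The local system has pro-$\ell$ monodromy, so this stalk is the continuous cohomology of the abelian group $N_y \otimes \Z_\ell(1)$ with coefficients in a nearby stalk of the local system; see~\cite[\S 7]{illusie}. The element $\nu$ acts on the coefficients by $\mu \otimes t^{b(\nu)}$, where $\mu$ is its monodromy on $\scM$, and it acts trivially on cohomology. So the cohomology is killed by $\chi(t^{-b(\nu)})$, where $\chi$ is the characteristic polynomial of $\mu$. This element is a unit times $(t^{b(\nu)}-1)^e$ with $e \leq \mathrm{rk}\,\scM$.
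\end{proof}

These lemmas will be combined as follows. Let $Z \subset \overline{X}$ be locally closed and let $\Omega \subset R$ be multiplicatively closed. Say that $\scK$ is \emph{$\Omega$-torsion along $Z$} if some $\theta \in \Omega$ acts by zero on $(\gamma_*\scK_M)_{|Z}$ for all $M$. These complexes are bounded uniformly in $M$. So, at the cost of taking a power of $\theta$, it is enough that $\theta$ kill their cohomology sheaves~\cite[Lemma~3.9]{ar}. The property is therefore stable under cones and direct summands. For an elementary complex, proper base change and the same remark reduce it to the stalks in Lemma~\ref{lem:stalk} at the points of $\bar g^{-1}(Z)$.

\section{The Alexander module}

\subsection{Setting}

From now on $\scF \in \Perv(X_\eta,\bk)$. Following~\cite[Definition~3.1]{ar}, the \emph{nearby cycles of $\scF$ are well defined} if the direct system
\begin{equation}
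\label{eqn:system}
\pH^{n}(i^*j_*\scF_{R_\ba}), \qquad \ba \in \Z^d_{\geq 1},
\end{equation}
is eventually constant for $n=-d$, and if for $n \neq -d$ each of its terms maps to zero in a later one. The stable value for $n=-d$ is then denoted $\Upsilon(\scF)$. For $I \subset P$, the same definition for the functions $(f_p)_{p \in I}$ on $U_{P \smallsetminus I}$ gives the \emph{$I$-nearby cycles} $\Upsilon^I(\scF)$. In~\cite{ar} they correspond to the pointed map that sends $I$ to the base point and fixes the other elements.

\subsection{Definition and exactness}

An \emph{iterated restriction} is a functor
\[
\sfw = \sfr_{p_d}\sfs_{I_d} \cdots \sfr_{p_2}\sfs_{I_2} \sfr_{p_1}\sfs_{I_1},
\]
where $p_1,\ldots,p_d$ is an enumeration of $P$ and $I_n \subset \{p_n,\ldots,p_d\}$ for all $n$. If all $I_n$ are empty then $\sfw=\sfr_P$. In general, adjunction gives a morphism $\sfr_P \to \sfw$.

Writing each $\sfr_p$ as the cone of $\sfe_p \to \mathrm{id}$ exhibits $\sfw$ as the total cofiber of a cube of t-exact functors. By Lemma~\ref{lem:watts}, we obtain a complex $K^\sfw$ of $B \otimes R$-modules in degrees $[-d,0]$, finite and free over $R$, such that
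\[
\omega\, \pH^n(\sfw j_*\scF_M) \cong H^n(K^\sfw \otimes_R M).
\]
Its terms are exact functors of $\scF$. We omit the superscript when $\sfw=\sfr_P$. There is a morphism of complexes $K \to K^\sfw$.

\begin{defn}
We set $\sfA^\sfw(\scF)=H^0(K^\sfw)$. The \emph{Alexander module} of $\scF$ is $\sfA(\scF)=H^0(K)=\hH^0(\sfr_P j_*\scF_\bullet)$.
\end{defn}

\begin{ex}
\label{ex:full}
Let $\sfw_0$ be given by $p_n=n$ and $I_n=\{n,\ldots,d\}$. All its factors are right t-exact, so $\pH^0$ can be computed one factor at a time. Lemma~\ref{lem:beilinson} then gives $\sfA^{\sfw_0}(\scF)=\omega(\Psi_d \cdots \Psi_1 \scF)$.
\end{ex}

\begin{prop}
\label{prop:exact}
The complex $K^\sfw$ is a free resolution of $\sfA^\sfw(\scF)$. Hence the functor $\sfA^\sfw$ is exact, and
\[
\omega\,\pH^{-n}(\sfw j_*\scF_M) \cong \Tor_n^R(\sfA^\sfw(\scF),M).
\]
\end{prop}

\begin{proof}
Let $F_n(M)=\sfr_{p_n}\sfs_{I_n} \cdots \sfr_{p_1}\sfs_{I_1} j_*\scF_M$. We show by induction on $n$ that $\hH^k(F_n)=0$ for $k \neq 0$. This is clear for $n=0$, and for $n=d$ it is the claim.

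Put $p=p_{n+1}$ and $\scP_\ba=\pH^0(\sfs_{I_{n+1}}F_n(R_\ba))$. The other perverse cohomology objects of $\sfs_{I_{n+1}}F_n(R_\ba)$ lie in a fixed range of degrees and form pro-zero systems. It therefore suffices to show that the objects
\[
\pH^{-1}(\sfr_p\scP_\ba) = \ker(\sfe_p\scP_\ba \to \scP_\ba) \ \subset \ \ker(\sfe_p\scP_\ba \to \sfs_p\scP_\ba)
\]
form a pro-zero system. On $U_p$ the Jordan block in the $p$th variable is a local system, so tensoring with it commutes with all the functors involved. Thus $u_p^*\scP_\ba$ is the tensor product of this block with a perverse sheaf independent of $a_p$. By Lemma~\ref{lem:beilinson}, the transition map on the right-hand kernels vanishes once $a_p$ alone is increased enough.
\end{proof}

\subsection{The criterion}

For any $\scG$, the complex $i_*i^!\scG$ is the total fiber of the cube $(\sfs_I\scG)_{I \subset P}$. The last vertex gives a morphism $\sfs_P\scG[-d] \to i_*i^!\scG$. Taking $\scG=j_!\scF$ and applying $i^*$, we get
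\[
\delta : i^*j_*\scF[-d] \to i^!j_!\scF.
\]

\begin{thm}
\label{thm:criterion}
The following conditions are equivalent.
\begin{enumerate}
\item \label{it:c1} The nearby cycles of $\scF$ are well defined.
\item \label{it:c2} The $R$-module $\sfA(\scF)$ has finite length.
\item \label{it:c3} For every iterated restriction $\sfw$, the map $\sfr_P j_*\scF \to \sfw j_*\scF$ is an isomorphism.
\item \label{it:c4} For every proper subset $I \subset P$ we have $i^*u_{I*}u_I^*j_!\scF=0$.
\item \label{it:c5} The morphism $\delta$ is an isomorphism.
\end{enumerate}
When they hold we have $\omega\Upsilon(\scF) \cong \sfA(\scF)$, and $\Upsilon(\scF) \cong \Psi_{p_d} \cdots \Psi_{p_1}\scF$ for every enumeration of $P$.
\end{thm}

\begin{proof}
Write $\sfA=\sfA(\scF)$. Note that conditions \eqref{it:c3}--\eqref{it:c5} pass from $\scF$ to every $\scF_M$.

\eqref{it:c1}$\Leftrightarrow$\eqref{it:c2}.
We compute $\Tor^R(\sfA,R_\ba)$ using the Koszul resolution of $R_\ba$. By Proposition~\ref{prop:exact}, the image under $\omega$ of the system~\eqref{eqn:system} is the Koszul system whose colimit is the local cohomology $H^{n+d}_\fm(\sfA)$. For $n=-d$ it is an increasing family of submodules of the noetherian module $\sfA$, so it always stabilizes. As all terms have finite dimension, \eqref{it:c1} says that $H^k_\fm(\sfA)=0$ for $k>0$. By Grothendieck's nonvanishing theorem, this holds exactly when $\sfA$ has finite length. In that case $\omega\Upsilon(\scF)=H^0_\fm(\sfA)=\sfA$.

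\eqref{it:c2}$\Rightarrow$\eqref{it:c3}.
The map $K \to K^\sfw$ is an isomorphism in degree $0$, because $\sfs_Ij_*=j_*$. It is also an isomorphism in degree $-d$. Indeed $\sfe_J\sfs_I=\sfe_J$ for $I \subset J$, so that
\[
\sfe_{p_d}\sfs_{I_d} \cdots \sfe_{p_1}\sfs_{I_1} = \sfe_P.
\]
The first fact shows that $\sfA \to \sfA^\sfw(\scF)$ is surjective. By Proposition~\ref{prop:exact}, the second shows that it is injective on $\Tor_d^R(-,\bk)$, which is the socle. As $\sfA$ has finite length, the map is bijective. So $K \to K^\sfw$ is a quasi-isomorphism between bounded complexes of free modules, and it remains one after tensoring with $\bk$. With Example~\ref{ex:full}, this also proves the last assertion.

\eqref{it:c3}$\Rightarrow$\eqref{it:c4}.
On $U_I$ we have $j_!\scF=\sfe_{P \smallsetminus I}j_*\scF$, and $\sfe_{P \smallsetminus I}$ is the total fiber of the cube $(\sfr_J)_{J \subset P \smallsetminus I}$. Hence $\sfr_P\sfs_Ij_!\scF$ is the total fiber of the cube with vertices
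\[
\sfr_P\sfs_I\sfr_Jj_*\scF = \sfr_{P \smallsetminus J}\sfs_I\sfr_Jj_*\scF, \qquad J \subset P \smallsetminus I.
\]
These are iterated restrictions. By~\eqref{it:c3} all edges of the cube are isomorphisms. The cube has positive dimension, so its total fiber vanishes.

\eqref{it:c4}$\Rightarrow$\eqref{it:c5}.
The cone of $\delta$ is an iterated extension of shifts of the complexes in~\eqref{it:c4}.

\eqref{it:c5}$\Rightarrow$\eqref{it:c2}.
Using $\delta$ and~\S\ref{ss:locsys}, we obtain an isomorphism of inverse systems
\begin{equation}
\label{eqn:dual}
\D\,\pH^{k-d}(i^*j_*\scF_{R_\ba}) \cong \pH^{-k}(i^*j_*(\D\scF)_{R_\ba}).
\end{equation}
For $k>0$ the right-hand side is pro-zero, by Proposition~\ref{prop:exact} for $\D\scF$. So $H^k_\fm(\sfA)=0$ for $k>0$.
\end{proof}

\subsection{Compatibilities}

\begin{cor}
\label{cor:compat}
\begin{enumerate}
\item \label{it:serre} The perverse sheaves whose nearby cycles are well defined form a Serre subcategory stable under $\D$, on which $\Upsilon\D \cong \D\Upsilon$.
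\item \label{it:proper} Let $g : Y \to X$ be proper, and suppose that the nearby cycles of $\scG \in \Perv(Y_\eta,\bk)$ are well defined. Then so are those of $\pH^n(g_*\scG)$ for every $n$, and $\Upsilon(\pH^n(g_*\scG)) \cong \pH^n(g_*\Upsilon(\scG))$.
\item \label{it:compose} Let $I \subset I' \subset P$, and suppose that $\Upsilon^I(\scF)$ and $\Upsilon^{I'}(\scF)$ are well defined. Then so is $\Upsilon^{I' \smallsetminus I}(\Upsilon^I(\scF))$, and the morphism $\Upsilon^{I'}(\scF) \to \Upsilon^{I' \smallsetminus I}(\Upsilon^I(\scF))$ of~\cite[\S 3.7]{ar} is an isomorphism.
\end{enumerate}
\end{cor}

\begin{proof}
Part~\eqref{it:serre} follows from the exactness of $\sfA$ and from~\eqref{eqn:dual} for $k=0$.

For~\eqref{it:proper}, Proposition~\ref{prop:exact} shows that $\hH^n(\sfw j_*\scK_\bullet)=\sfA^\sfw(\pH^n\scK)$ for any complex $\scK$. Take $\scK=g_*\scG$. By proper base change, $\sfr_Pj_*\scK_M \to \sfw_0j_*\scK_M$ is an isomorphism. Hence $\sfA(\pH^n\scK)=\omega(\Psi_d\cdots\Psi_1\pH^n\scK)$, which has finite length. The formula follows because each $\Psi_p$ is t-exact and commutes with $g_*$.

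For~\eqref{it:compose} we may assume that $I'=P$. Put $J=P \smallsetminus I$ and $\sfw=\sfr_J\sfs_J\sfr_I$. Computing $\pH^0$ in two steps, we see that $\sfA^\sfw(\scF)$ is the Alexander module of $\Upsilon^I(\scF)$ for the functions $(f_p)_{p \in J}$. It is isomorphic to $\sfA(\scF)$, so it has finite length. By construction, the morphism of~\cite{ar} is obtained by applying $\pH^{-d}$ to $\sfr_Pj_*\scF_{R_\ba} \to \sfw j_*\scF_{R_\ba}$ for large $\ba$. This map is an isomorphism by Theorem~\ref{thm:criterion}.
\end{proof}

\begin{rmk}
\label{rmk:diagonal}
Part~\eqref{it:compose} fails for pointed maps that merge coordinates. If $\scL$ is a nontrivial Kummer local system, the nearby cycles of $(\scL \boxtimes \scL^{-1})[2]$ on $\bA^2$ are well defined and zero. Those of its shifted restriction to the diagonal are nonzero.
\end{rmk}

\section{Slopes and chambers}

\subsection{Statement}

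We set
\[
\sfC = \coker \bigl( \hH^0(j_!\scF_\bullet) \to \hH^0(j_*\scF_\bullet) \bigr).
\]

\begin{defn}
A \emph{slope} of $\scF$ is a primitive vector $\lambda \in \Z^d_{\geq 0}$ such that $x_\lambda$ is a zero divisor on $\sfC$. The set of slopes is denoted $\Lambda$. For $S \subset \Lambda$, we let $\sfC_S \subset \sfC$ consist of the elements killed by a monomial in the $x_\lambda$ with $\lambda \in S$. A \emph{wall} is a cone spanned by fewer than $d$ slopes. A \emph{chamber} is a connected component of the complement of the walls in $\R^d_{>0}$.
\end{defn}

By a \emph{unimodular cone} we mean a cone $\sigma \subset \R^d_{\geq 0}$ spanned by a basis $v_1,\ldots,v_d$ of $\Z^d$. We denote its interior by $\sigma^\circ$, and the dual basis by $m_1,\ldots,m_d$. The associated toric variety $\bA_\sigma \cong \bA^d$ maps to $\bA^d$, and we set $X_\sigma=X \times_{\bA^d} \bA_\sigma$. We equip this scheme with the functions $f^{m_1},\ldots,f^{m_d}$, where $f^m$ denotes the monomial in the $f_p$ with exponent $m$. Its generic part is $X_\eta$ and its central fiber is $X_P$. The ring $R$ is also unchanged, with the $t^{v_k}$ in place of the $t_p$. Let $\sfA_\sigma$ be the Alexander module of $\scF$ on $X_\sigma$.

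The main result of the paper is the following. It is proved in~\S\ref{ss:proof}.

\begin{thm}
\label{thm:main}
Let $\scF$ be any perverse sheaf on $X_\eta$.
\begin{enumerate}
\item \label{it:m1} The set $\Lambda$ is finite, and $\sfC=\sfC_\Lambda$.
\item \label{it:m2} For any unimodular cone $\sigma$ there is a natural surjection $\sfC \to \sfA_\sigma$. Its kernel is the sum of the $\sfC_S$ over the subsets $S \subset \Lambda$ such that $\cone(S) \cap \sigma^\circ=\varnothing$.
\item \label{it:m3} If $\sigma^\circ$ lies in a chamber $\fc$, then the nearby cycles of $\scF$ on $X_\sigma$ are well defined. The resulting perverse sheaf $\Upsilon_\fc(\scF)$ depends only on $\fc$, and
\[
\omega\Upsilon_\fc(\scF) \cong \sfC \Big/ \sum_{\fc \not\subset \cone(S)} \sfC_S.
\]
\item \label{it:m4} For any enumeration of $P$ we have $\Psi_{p_d}\cdots\Psi_{p_1}\scF \cong \Upsilon_\fc(\scF)$, where $\fc$ is the chamber containing the vectors whose coordinates satisfy $c_{p_1} \gg \cdots \gg c_{p_d}>0$.
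\end{enumerate}
\end{thm}

\begin{ex}
Let $X=\bA^2$, let $f$ be the identity, and let $\scF$ be the constant perverse sheaf on the diagonal of $\Gm^2$. Then $\sfC$ corresponds to $R/(t_1t_2-1)$ placed at the origin, and $\Lambda=\{(1,1)\}$. We have $\sfA(\scF)=\sfC$, so $\Upsilon(\scF)$ is not defined. There are two chambers, and $\Upsilon_\fc(\scF)=0$ for both.
\end{ex}

\begin{ex}
\label{ex:toric}
Let $X=\bA^n$ with coordinates $y_k$, let $f_p=\prod_k y_k^{b_{k,p}}$ for nonzero vectors $b_1,\ldots,b_n \in \Z^d_{\geq 0}$, and let $\scF$ be constant. The exact functor $\Phi_{y_1}\cdots\Phi_{y_n}$ turns $j_!\scF_M \to j_*\scF_M$ into multiplication by $\prod_k (t^{b_k}-1)$ on $M$, up to a unit. So it sends $\Upsilon_\fc(\scF)$ to
\[
R \Big/ \Bigl( \prod_{k \notin J} (t^{b_k}-1) \ : \ \fc \not\subset \cone(b_k : k \in J) \Bigr).
\]
If $\bk$ has characteristic $0$, taking logarithms turns this into the Stanley--Reisner presentation of the cohomology of the toric quotient of $\bA^n$ with weights $b_k$ and stability condition in $\fc$.
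\end{ex}

\subsection{Surjectivity}

Let $\bfm=(m_1,\ldots,m_r)$ be any nonempty family in $\Z^d$. Let $\gamma : X_\eta \to X \times (\bP^1)^r$ be the graph of the functions $f^{m_k}$, and let $\Gamma$ be the closure of its image. Denote by $z_k$ the coordinates on $(\bP^1)^r$, and by $\pi$ the projection to $X$. For $Z \subset X \times (\bP^1)^r$ locally closed, set
\[
\Theta_Z(M) = \pi_! \bigl( (\gamma_*\scF_M)_{|Z} \bigr).
\]
This depends only on $Z \cap \Gamma$. If $Z$ is closed, it receives a map from $\pi_*\gamma_*\scF_M=j_*\scF_M$. We write $\Theta_\bfm$ when $Z=\{z_1=\cdots=z_r=0\}$, and put $\sfA_\bfm=\hH^0(\Theta_\bfm)$. By proper base change, imposing only some of the equations $z_k=0$ gives the functor attached to the corresponding subfamily.

If $\bfm$ is the dual basis of a unimodular cone $\sigma$, then $\sfA_\bfm=\sfA_\sigma$. For the single vector $\mathbf{1}=(1,\ldots,1)$ we have $\sfA_{\mathbf{1}}=\sfC$.

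\begin{lem}
\label{lem:surj}
The complexes $\Theta_\bfm(M)$ lie in perverse degrees $\leq 0$, and the maps $j_*\scF_M \to \Theta_\bfm(M)$ induce a surjection $\sfC \to \sfA_\bfm$.
\end{lem}

\begin{proof}
We may replace $(\bP^1)^r$ by $\bA^r$. Then $\gamma$ is an affine immersion, so $\scP=\gamma_*\scF_M$ is perverse, and the first claim follows. Let $u$ be the embedding of the complement of $X \times \{0\}$. We have a distinguished triangle
\[
\pi_*u_!u^*\scP \to j_*\scF_M \to \Theta_\bfm(M) \xrightarrow{[1]}.
\]
Both $u_!$ and $\pi_*$ are right t-exact, the latter because $\pi$ is now affine. Hence $j_*\scF_M \to \pH^0\Theta_\bfm(M)$ is surjective. Its target vanishes on $X_\eta$, so it kills the image of $j_!\scF_M$.
\end{proof}

We denote the kernel of $\sfC \to \sfA_\bfm$ by $\sfN_\bfm$.

\subsection{Cutting cones}

Suppose that each member of a family $\bfm'$ is a nonzero vector in the cone spanned by $\bfm$. Consider the graph for $(\bfm,\bfm')$, with coordinates $z_k$ and $z'_l$. On the part of $\Gamma$ where the $z_k$ are finite, a power of each $z'_l$ is a nonconstant monomial in the $z_k$. So $z=0$ implies $z'=0$ on $\Gamma$, and $\sfN_{\bfm'} \subset \sfN_\bfm$. For a nonzero simplicial rational cone $\kappa$, we may therefore define $\sfN_\kappa$ as $\sfN_\bfm$ for any linearly independent family $\bfm$ of generators. It increases with $\kappa$.

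\begin{lem}
\label{lem:cut}
Let $h$ be a rational linear form. There are finitely many simplicial rational cones $\kappa' \subset \kappa$, on each of which $h \geq 0$ or $h \leq 0$, such that $\sfN_\kappa=\sum_{\kappa'} \sfN_{\kappa'}$.
\end{lem}

\begin{proof}
Suppose that $h$ changes sign on $\kappa$. Choose generators $m_1,\ldots,m_r$ with $h(m_1)=-h(m_2)>0$, and put $m_0=m_1+m_2$. Let $\kappa_1$ be the cone obtained by replacing $m_2$ by $m_0$, and $\kappa_2$ the one obtained by replacing $m_1$ by $m_0$. Each has fewer generators outside $\ker h$ than $\kappa$. By induction it suffices to prove that $\sfN_\kappa=\sfN_{\kappa_1}+\sfN_{\kappa_2}$.

Use the graph for $(m_0,\ldots,m_r)$. Let $Z \subset \Gamma$ be defined by $z_0=z_3=\cdots=z_r=0$, and let $Z_k=Z \cap \{z_k=0\}$ for $k=1,2$. Since $z_0=z_1z_2$ on the graph, we have $Z=Z_1 \cup Z_2$, and $Z_1 \cap Z_2$ is defined in $\Gamma$ by $z_1=\cdots=z_r=0$. The Mayer--Vietoris triangle and Lemma~\ref{lem:surj} give an exact sequence
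\[
\sfA_{(m_0,m_3,\ldots,m_r)} \to \sfC/\sfN_{\kappa_1} \oplus \sfC/\sfN_{\kappa_2} \to \sfC/\sfN_\kappa \to 0.
\]
The first term is a quotient of $\sfC$, so the cokernel of the first map is $\sfC/(\sfN_{\kappa_1}+\sfN_{\kappa_2})$.
\end{proof}

\subsection{Supports}

\begin{lem}
\label{lem:torsion}
For any family $\bfm=(m_1,\ldots,m_r)$, the kernel of $\sfA_{m_1} \to \sfA_\bfm$ is killed by a product of elements $x_\lambda$, where the $\lambda \in \Z^d_{\geq 0}$ are primitive and satisfy
\[
\langle m_1,\lambda \rangle>0 \qquad \text{and} \qquad \langle m_k,\lambda \rangle \leq 0 \ \text{ for some } k.
\]
\end{lem}

\begin{proof}
The kernel is a quotient of $\hH^0(\Theta_Z)$, where $Z$ is the locus where $z_1$ vanishes but not all $z_k$ do. Let $\Omega$ be the set of products in the statement. We claim that every complex is $\Omega$-torsion along $Z$. By~\S\ref{ss:monodromy}, it suffices to consider an elementary complex and a point $y \in Y$ over $Z$.

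The function $f^{m_1}$ is regular near $y$, vanishes at $y$, and is invertible on $W$. So some boundary component $E$ through $y$ satisfies $\langle m_1,b_E \rangle>0$. For some $k$ we have $z_k \neq 0$ at $y$. Then $f^{-m_k}$ is regular at $y$, whence $\langle m_k,b_E \rangle \leq 0$. Moreover $b_E \in \Z^d_{\geq 0}$, as $Y$ maps to $X$. By Lemma~\ref{lem:stalk}, a fixed power of $t^{b_E}-1$ kills the stalk cohomology at $y$. There are finitely many components $E$, so the claim follows.
\end{proof}

\begin{lem}
\label{lem:pure}
Let $m \in \Z^d$ be nonzero. Then $\Ann(\sfA_m) \neq 0$, and a prime element $x \in R$ is a zero divisor on $\sfA_m$ if and only if $\Ann(\sfA_m) \subset (x)$.
\end{lem}

\begin{proof}
The statement does not depend on $\omega$. So we may assume that $\omega$ comes from a similar functor on $X \times \bA^1$, by identifying $X$ with $X \times \{0\}$. Let $\scQ(M)$ be the direct image of $\scF_M$ under the graph $X_\eta \to X \times \Gm$ of $f^m$, and let $u : X \times \Gm \to X \times \bA^1$ be the embedding. Then $\sfA_m$ is the cokernel of the map of finite free modules $\hH^0(u_!\scQ) \to \hH^0(u_*\scQ)$.

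After base change along~\eqref{eqn:line}, this becomes the map of Lemma~\ref{lem:beilinson} for $\scQ(\bk)$ and the coordinate on $\bA^1$. It is therefore given by a square matrix with nonzero determinant. So $\sfA_m$ is a torsion module of projective dimension at most $1$, and all its associated primes have height $1$.
\end{proof}

Put $S(m)=\{\lambda \in \Lambda : \langle m,\lambda \rangle \leq 0\}$.

\begin{prop}
\label{prop:half}
Let $m \in \Z^d$ be nonzero. If $x_\lambda$ is a zero divisor on $\sfA_m$, then $\lambda \in \Lambda \smallsetminus S(m)$. The module $\sfA_m$ is killed by a product of such elements, and $\sfN_m=\sfC_{S(m)}$.
\end{prop}

\begin{proof}
We have $\sfA_{(m,0)}=0$. By Lemma~\ref{lem:torsion}, $\sfA_m$ is killed by a product $\theta$ of elements $x_\lambda$ with $\langle m,\lambda \rangle>0$. Suppose that $x_\lambda$ is a zero divisor on $\sfA_m$. By Lemmas~\ref{lem:pure} and~\ref{lem:surj}, the ideal $(x_\lambda)$ contains $\theta$ and $\Ann(\sfC)$. So $\langle m,\lambda \rangle>0$, and $\lambda$ is a slope by Lemma~\ref{lem:pure} for $\sfC=\sfA_{\mathbf{1}}$. Factors of $\theta$ that are not zero divisors can be dropped. This proves the first two claims, and the inclusion $\sfC_{S(m)} \subset \sfN_m$.

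For the family $(\mathbf{1},m)$, a point of $\Gamma$ with $z_2=0$ does not lie over $X_\eta$, so it has $z_1=0$. Thus $\sfA_{(\mathbf{1},m)}=\sfA_m$. By Lemma~\ref{lem:torsion}, $\sfN_m$ is killed by a product of elements $x_\lambda$ with $\langle m,\lambda \rangle \leq 0$. The factors with $\lambda \notin \Lambda$ are injective on $\sfC$, so $\sfN_m \subset \sfC_{S(m)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{ss:proof}

Part~\eqref{it:m1} follows from Lemma~\ref{lem:pure} and Proposition~\ref{prop:half} for $m=\mathbf{1}$.

For~\eqref{it:m2}, we first prove that for any nonzero simplicial rational cone $\kappa$,
\begin{equation}
\label{eqn:kernel}
\sfN_\kappa = \sum_{0 \neq m \in \kappa \cap \Z^d} \sfN_m.
\end{equation}
The right-hand side is contained in the left. For the converse, Lemma~\ref{lem:cut} lets us assume that no slope, seen as a linear form, changes sign on $\kappa$. Write the points of $\kappa$ as $\sum_k c_km_k$, where the $m_k$ are generators. Cutting further along the forms $c_k-c_l$, we are reduced to bounding $\sfN_{\kappa'}$ for a cone $\kappa' \subset \kappa$ on which, say, $c_1 \geq \cdots \geq c_r$.

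The supports $\{k : c_k>0\}$ of the generators of $\kappa'$ are then nested. Let $m$ be a generator with the smallest support, and let $\lambda$ be a slope with $\langle m,\lambda \rangle>0$. Then $\lambda$ is nonnegative on $\kappa$, and positive on $m_k$ for some $k$ in the support of $m$. So $\lambda$ is positive on every generator of $\kappa'$. By Lemma~\ref{lem:torsion}, the submodule $\sfN_{\kappa'}/\sfN_m$ of $\sfA_m$ is therefore killed by a product of elements $x_\lambda$ with $\lambda \notin \Lambda$. These are injective on $\sfA_m$ by Proposition~\ref{prop:half}. Hence $\sfN_{\kappa'}=\sfN_m$, which proves~\eqref{eqn:kernel}.

Now take for $\kappa$ the dual cone of $\sigma$. By Proposition~\ref{prop:half}, the kernel of $\sfC \to \sfA_\sigma$ is the sum of the $\sfC_{S(m)}$ over the nonzero $m$ that are nonnegative on $\sigma$. By separation of rational cones, a set $S$ is contained in such an $S(m)$ if and only if $\cone(S) \cap \sigma^\circ=\varnothing$. This proves~\eqref{it:m2}.

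For~\eqref{it:m3}, Carath\'eodory's theorem shows that the boundary of $\cone(S)$ in $\R^d$ is a union of walls. So $\fc$ is either contained in $\cone(S)$ or disjoint from it, and $\sfA_\sigma$ is the quotient in the statement. By Theorem~\ref{thm:criterion}, it remains to see that it vanishes at each prime $\fp \neq \fm$. Let $S=\{\lambda \in \Lambda : x_\lambda \in \fp\}$. If $S$ spanned $\Q^d$, then $\fp$ would contain every $t_p^n-1$ for some $n \geq 1$, and hence $\fm$. So $\cone(S)$ does not contain $\fc$, and $\sfA_\sigma$ is a quotient of $\sfC/\sfC_S$. By~\eqref{it:m1}, the latter is killed by a product of elements $x_\lambda \notin \fp$.

For~\eqref{it:m4} we may assume that $p_k=k$. Let $\sigma$ be the unimodular cone whose functions are $g_k=f_k/f_{k+1}^n$ for $k<d$, and $g_d=f_d$. Its interior is given by $c_k>nc_{k+1}$ and $c_d>0$. For $n$ large it meets no wall, and lies in $\fc$. For each $k$, the map $X_\sigma \to X$ restricts to an isomorphism
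\[
\{g_1=\cdots=g_{k-1}=0,\ g_{k+1}\cdots g_d \neq 0\} \to \{f_1=\cdots=f_{k-1}=0,\ f_{k+1}\cdots f_d \neq 0\},
\]
which matches the zero loci of $g_k$ and $f_k$. The functor $\sfw_0j_*$ is the composition over $k$ of the operations of $*$-extension across this zero locus and restriction to it. So it is the same for $X$ and for $X_\sigma$. Theorem~\ref{thm:criterion} on $X_\sigma$ and Example~\ref{ex:full} on $X$ now give $\sfA_\sigma \cong \omega(\Psi_d\cdots\Psi_1\scF)$. \qed

\section{Applications}

\subsection{Reduction to pairs of functions}

Let $e_1,\ldots,e_d$ be the standard basis of $\Z^d$.

\begin{thm}
\label{thm:pairs}
Put $\scG=j_!\scF$. The following conditions are equivalent.
\begin{enumerate}
\item \label{it:p1} The $I$-nearby cycles of $\scF$ are well defined for every $I \subset P$.
\item \label{it:p2} Every slope of $\scF$ is one of the $e_p$.
\item \label{it:p3} For all $p \neq q$ we have $i_q^*u_{p*}u_p^*\scG=0$.
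\item \label{it:p4} For all $p \neq q$, the nearby cycles of $u_{\{p,q\}}^*\scG$ along $(f_p,f_q)$ are well defined.
\item \label{it:p5} For all $p \neq q$, the perverse sheaves $\Phi_q\Psi_p\scG$ and $\Psi_p\Phi_q\scG$ have the same length.
\end{enumerate}
\end{thm}

\begin{proof}
\eqref{it:p2}$\Rightarrow$\eqref{it:p1}.
By Proposition~\ref{prop:half}, a power of $T_p$ kills $\sfA_{e_p}=\hH^0(\sfr_pj_*\scF_\bullet)$. For $p \in I$ it therefore kills all the sheaves $\pH^0(\sfr_Ij_*\scF_M)$, which are quotients of the $\pH^0(\sfr_pj_*\scF_M)$. So the Alexander module for $I$ has finite length.

\eqref{it:p1}$\Rightarrow$\eqref{it:p3}.
We check the vanishing on each stratum $X_I \cap U_{P \smallsetminus I}$ with $q \in I$. It is clear if $p \notin I$. If $p \in I$, it is condition~\eqref{it:c4} of Theorem~\ref{thm:criterion} for the proper subset $\{p\} \subset I$.

Next we show that~\eqref{it:p3} for $\scF$ implies~\eqref{it:p2} for $\D\scF$. Consider
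\[
\pH^0(i_{p*}i_p^!j_!\scF_{R_\ba}) = \ker(j_!\scF_{R_\ba} \to \sfs_pj_!\scF_{R_\ba}).
\]
By~\eqref{it:p3}, the source and target of this map are extended by zero from $U_{P \smallsetminus \{p\}}$, and hence so is the kernel. On that open set, Lemma~\ref{lem:beilinson} shows that the kernel is killed by a power of $T_p$ independent of $\ba$. Dually, a power of $T_p$ kills the module $\sfA_{e_p}$ of $\D\scF$. By Proposition~\ref{prop:half}, the module $\sfC$ of $\D\scF$ is then killed by a monomial in $T_p$ and elements $x_\lambda$ with $\lambda_p=0$. By Lemma~\ref{lem:pure}, the only possible slope of $\D\scF$ with $\lambda_p>0$ is $e_p$. Applying these three implications to both $\scF$ and $\D\scF$, we see that \eqref{it:p1}--\eqref{it:p3} are equivalent.

\eqref{it:p3}$\Leftrightarrow$\eqref{it:p4}.
The complex in~\eqref{it:p3} is supported on $X_{\{p,q\}}$, so this is Theorem~\ref{thm:criterion} for two functions.

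It remains to treat~\eqref{it:p5}. By Lemma~\ref{lem:beilinson}, $\Psi_p\scG$ embeds in some $j_!\scF_M$. As $\sfe_q$ is exact and fixes $j_!\scF_M$, the map $\sfe_q\Psi_p\scG \to \Psi_p\scG$ is injective. Hence $\scD_{pq}=\sfr_q\Psi_p\scG$ is perverse. The complex in~\eqref{it:p3} is the cone of a nilpotent endomorphism of $\scD_{pq}$, so it vanishes if and only if $\scD_{pq}=0$.

The exact functor $\Phi_q$ agrees with $\Psi_q$ on sheaves extended by zero from $U_q$, and is the identity on sheaves supported on $X_q$. Therefore
\[
\len(\Phi_q\Psi_p\scG) - \len(\Psi_p\Phi_q\scG) = \len(\scD_{pq}) + \len(\Psi_q\Psi_p\scG) - \len(\Psi_p\Psi_q\scG).
\]
If~\eqref{it:p5} holds, adding these identities for $(p,q)$ and $(q,p)$ gives $\scD_{pq}=\scD_{qp}=0$. Conversely, \eqref{it:p3} gives $\scD_{pq}=0$, and~\eqref{it:p4} gives $\Psi_q\Psi_p\scG \cong \Psi_p\Psi_q\scG$, so the right-hand side vanishes.
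\end{proof}

\subsection{Toric modifications}

\begin{thm}
\label{thm:toric}
For any $\scF$ there is a unimodular fan $\Sigma$ subdividing $\R^d_{\geq 0}$ such that $\scF$ satisfies the conditions of Theorem~\ref{thm:pairs} on $X_\sigma$, for every maximal cone $\sigma$ of every unimodular refinement of $\Sigma$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:devissage} with $\overline{X}=X$. Then $\scF$ is built from finitely many elementary complexes, which involve finitely many vectors $b_E \in \Z^d_{\geq 0}$. Choose $\Sigma$ so that each cone spanned by some of these vectors is a union of cones of $\Sigma$. Refinements have the same property.

Let $\tau$ be a face of a maximal cone $\sigma$, let $v$ generate a ray of $\tau$, and let $Z \subset X_\sigma$ be the preimage of the torus orbit attached to $\tau$. By Theorem~\ref{thm:criterion}, it suffices to show that $\scF$ is $\Omega$-torsion along $Z$, where $\Omega$ consists of the powers of $t^v-1$. We may replace $\scF$ by one of the elementary complexes.

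Let $Y_\sigma$ be the normalization of the closure of $W$ in $Y \times_{\bA^d} \bA_\sigma$. It is proper over $X_\sigma$. The embedding $W \subset Y_\sigma$ is toroidal, and its cones are the intersections of the cones $\rho$ of $Y$ with the preimages under $b$ of the faces of $\sigma$. A point $y$ over $Z$ has a cone $\rho \cap b^{-1}(\tau)$ whose image meets the relative interior of $\tau$. Since $b(\rho)$ is a union of cones of the fan, this image is all of $\tau$. So $nv \in b(N_y)$ for some $n \geq 1$, which can be chosen independently of $y$ because there are finitely many cones. We conclude by Lemma~\ref{lem:stalk} and proper base change.
\end{proof}

\subsection{Weights}
\label{ss:weights}

Assume that $\bk=\overline{\Q}_\ell$, that $\F$ is the algebraic closure of a finite field $\F_0$, and that $X$, $f$ and $\scF$ are defined over $\F_0$. Via logarithms, $R$ is the completed symmetric algebra of $\bk(1)^d$. The local systems attached to its quotients by homogeneous ideals are then mixed sheaves over $\F_0$.

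If $\scF$ is mixed, Theorem~\ref{thm:main} presents $\Upsilon_\fc(\scF)$ as a quotient of $j_*\scF_{R/\fm^n}$ for large $n$. This quotient is defined over $\F_0$, being of the form $\pH^0\Theta_\bfm(R/\fm^n)$. So it has a weight filtration which depends only on $\fc$.

\begin{thm}
\label{thm:lefschetz}
Suppose that $\scF$ is pure of weight $w$. Let $\fc$ be a chamber, $v \in \fc \cap \Z^d$, and $N_v=\log t^v$. Then for all $n \geq 0$ the map
\[
N_v^n : \gr^W_{w+d+n}\Upsilon_\fc(\scF) \to \gr^W_{w+d-n}\Upsilon_\fc(\scF)(-n)
\]
is an isomorphism. In particular, the monodromy filtration of $N_v$ is the same for all such $v$.
\end{thm}

\begin{proof}
We may assume that $v$ is primitive. Extend it to a basis $v=v_1,\ldots,v_d$ of $\Z^d$. Adding large multiples of $v$ to the other vectors, we can arrange that the cone $\sigma$ they span has its interior in $\fc$. Let $g_1,\ldots,g_d$ be the dual monomials, let $O=\Gm^{d-1}$, and let $\gamma : X_\eta \to X \times \bA^1 \times O$ be their graph. Let $\imath$ be the embedding of $X \times \{0\} \times O$, and $\pr : X \times O \to X$ the projection.

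Put $\scG=\Psi_{g_1}\scF \in \Perv(X \times O,\bk)$, normalized as the cokernel in Lemma~\ref{lem:beilinson}. By Gabber's theorem~\cite[Theorem~5.1.2]{bb}, the $n$th graded piece $\gr_n\scG$ of the monodromy filtration of $N_v$ is pure of weight $w+1+n$. For $\scQ$ perverse on $X \times O$, let $\sfM(\scQ)=\hH^0(\pr_*\scQ_\bullet)$, where we twist along the coordinates of $O$. This is a relative form of the Mellin transform of~\cite{gl}.

\emph{Step 1: $\hH^k(\pr_*\scQ_\bullet)=0$ for $k \neq 0$, so $\sfM$ is exact.}
For a projection $h : Z \times \Gm \to Z$, the functor $h_*$ has perverse amplitude $[-1,0]$. By the induction used for Proposition~\ref{prop:exact}, it suffices to show that $\pH^{-1}(h_*\scQ_{R_a})$ is pro-zero when $\scQ$ is perverse on $Z \times \Gm$. For any perverse $\scP$, the sheaf $h^*\pH^{-1}(h_*\scP)[1]$ is the largest subobject of $\scP$ pulled back from $Z$~\cite[\S 4.2.6]{bbd}. Apply the left exact functor $\ker(u_! \to u_*)$, where $u : Z \times \Gm \to Z \times \bA^1$. We get a natural injection of $\pH^{-1}(h_*\scP)$ into $\ker(u_!\scP \to u_*\scP)$, and Lemma~\ref{lem:beilinson} gives the claim.

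\emph{Step 2: $\sfM(\scG)=\omega\Upsilon_\fc(\scF)$ as quotients of $\sfC$.}
By right t-exactness, $\sfM(\scG)=\hH^0(\pr_*\imath^*\gamma_*\scF_\bullet)$. As $\bA^1 \times O$ is affine, the proof of Lemma~\ref{lem:surj} shows that $\sfC \to \sfM(\scG)$ is surjective. If $\langle m,v \rangle>0$, the monomial $f^m$ defines a function on $\bA^1 \times O$ with zero locus $\{0\} \times O$. The base change map then factors our surjection through $\sfA_m=\sfC/\sfC_{S(m)}$. Every $S$ with $v \notin \cone(S)$ is contained in such an $S(m)$, so the surjection factors through $\sfA_\sigma$.

On the other hand, extend from $O$ to $\bA^{d-1}$ and restrict to the origin. This gives a map $\sfM(\scG) \to \sfA^\sfw(\scF)$, where $\sfw=\sfr_{\{2,\ldots,d\}}\sfs_{\{2,\ldots,d\}}\sfr_1$ is taken on $X_\sigma$. The composition $\sfA_\sigma \to \sfA^\sfw(\scF)$ is the natural map, which is bijective by Theorem~\ref{thm:criterion}. So $\sfA_\sigma \to \sfM(\scG)$ is bijective.

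\emph{Step 3: a simple constituent $\scS$ of $\scG$ with $\sfM(\scS) \neq 0$ is pulled back from $X$.}
By Steps 1 and 2, $\sfM(\scS)$ has finite length, so its socle is nonzero. Let $H^n_k$ be defined like $\hH^n(\pr_*\scS_\bullet)$, but without twisting along $g_2,\ldots,g_k$. There are long exact sequences
\[
\cdots \to H^n_{k-1} \xrightarrow{t^{v_k}-1} H^n_{k-1} \to H^n_k \to H^{n+1}_{k-1} \to \cdots.
\]
Together with Step 1, they identify the socle with $H_d^{1-d}=\omega\,\pH^{1-d}(\pr_*\scS)$. By~\cite[\S 4.2.6]{bbd}, $\scS$ has a nonzero subobject pulled back from $X$, which must be $\scS$ itself.

We can now conclude. Let $\pr^*\scE_n[d-1]$ be the largest subobject of $\gr_n\scG$ pulled back from $X$. It is defined over $\F_0$, and $\scE_n$ is pure of weight $w+n+2-d$. The pure sheaf $\gr_n\scG$ is semisimple over $\F$~\cite[Th\'eor\`eme~5.3.8]{bbd}. So Step 3 gives
\[
\sfM(\gr_n\scG) = \sfM(\pr^*\scE_n[d-1]) = \omega(\scE_n(1-d)),
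\]
and $\scE_n(1-d)$ is pure of weight $w+d+n$. These identifications, and that of Step 2, come from morphisms defined over $\F_0$. The exact functor $\sfM$ takes the monodromy filtration of $N_v$ on $\scG$ to that on $\Upsilon_\fc(\scF)$. The latter is therefore the weight filtration shifted by $w+d$.
\end{proof}

\begin{rmk}
By~\cite[Theorem~4.2]{ar}, the sheaves on Be{\u\i}linson--Drinfeld Grassmannians used to construct central sheaves satisfy the conditions of Theorem~\ref{thm:pairs}. For them the whole of $\R^d_{>0}$ is one chamber. When the input sheaves are pure, Theorem~\ref{thm:lefschetz} thus applies to every positive integral combination of the logarithms of monodromy on $\mathscr{A}_* \star \mathsf{Z}(\mathscr{A}_1) \star \cdots \star \mathsf{Z}(\mathscr{A}_d)$, in the notation of~\cite{ar}.
\end{rmk}

\end{document}
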